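# A speed limit and rigorous self-trapping criteria for Gaussian wave packets in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known self-trapping threshold for Gaussian wave packets in the discrete nonlinear Schrödinger equation is a numerically calibrated estimate. Conservation laws prove that a strongly nonlinear packet keeps a dense part, but do not in general say where that part is. We bound its position for all times. For nonlinearity $\lambda$ and a packet of any width $\ell$, its drift speed is $O(\ell/\sqrt\lambda)$. This follows from a bound on energy transport that holds for every normalized initial state and every bounded on-site potential. We also prove that the whole density profile is frozen for $t\ll\lambda/\ell$, uniformly in the width, and for times longer than any power of $\lambda$ at fixed width. For narrow packets we give a parameter-free threshold for permanent pinning. Finally, we exhibit broad packets that stay trapped forever at nonlinearities arbitrarily far below the earlier estimate.

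---

A Bose–Einstein condensate released into a deep optical lattice can stop expanding when its repulsive interaction is increased [1]. In mean-field theory this self-trapping is governed by the discrete nonlinear Schrödinger equation (DNLS), which also models waveguide arrays and supports discrete breathers [2]. Experiments start from smooth packets that are far from any breather, and simulations suggest that the trapping of such packets can be temporary [3].

Where is a strongly interacting Gaussian packet after a long time? Trombettoni and Smerzi gave a variational answer [4]. Hennig, Neff and Fleischmann [5] found a different phase diagram by integrating the DNLS, and proposed a formula for its self-trapping boundary. On the rigorous side, a packet of sufficiently high energy cannot spread to zero amplitude [6,7]. As noted in Ref. [8], that theorem gives no information on the location of the dense part. It therefore does not distinguish self-trapping from a moving breather.

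Here we control the location. Our main result is a speed limit that holds for all times and all initial phases, with no assumption of non-resonance or of closeness to a breather. Three further theorems give regimes in which the packet stays in place.

*Model.*– We consider the DNLS on the infinite chain,

$$i\dot\psi_n=(\lambda|\psi_n|^2+\epsilon_n)\psi_n-\tfrac12(\psi_{n-1}+\psi_{n+1}),\qquad \sum_n|\psi_n|^2=1, \tag{1}$$

with $\lambda>0$, $t\ge0$ and a bounded real potential $\epsilon_n$. Positive constants $C,c$ depend only on $\sup_n|\epsilon_n|$ unless stated otherwise.

Put $u=\sqrt\lambda\,\psi$ and

$$\rho_n=|u_n|^2,\qquad K_n+iJ_n=\bar u_nu_{n+1},\qquad W_n=\operatorname{Im}(\bar u_{n-1}u_{n+1}).$$

Differentiating $\rho_n$ and $K_n$ gives

$$\dot\rho_n=J_{n-1}-J_n,\qquad(\rho_{n+1}-\rho_n)J_n=\dot K_n+Z_n, \tag{2}$$

where $Z_n=\frac12(W_{n+1}-W_n)-(\epsilon_{n+1}-\epsilon_n)J_n$. Since $\sum\rho_n=\lambda$,

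$$\sum_n\big(|J_n|+|K_n|+|W_n|+|Z_n|+|\dot\rho_n|\big)\le C\lambda. \tag{3}$$

The energy density $e_n=\frac12\rho_n^2+\epsilon_n\rho_n-K_n$ obeys

$$\dot e_n=Q_{n-1}-Q_n,\qquad Q_n=(\rho_{n+1}+\epsilon_{n+1})J_n-\tfrac12W_{n+1}. \tag{4}$$

The conserved energy of $\psi$ is $H=\lambda^{-1}\sum e_n$.

A Gaussian packet is an initial state

$$\psi_n(0)\propto\exp\big[-(n-x_0)^2/\alpha+i\varphi_n\big],\qquad|x_0|\le\tfrac12, \tag{5}$$

with arbitrary phases $\varphi_n$. We write $\ell=1+\sqrt\alpha$ for its width and $P=\sum|\psi_n(0)|^4$. Both $P$ and $|\psi_0(0)|^2$ lie between $c/\ell$ and $C/\ell$, and

$$|\psi_n(0)|^2\le|\psi_0(0)|^2e^{-2(|n|-1)^2/\alpha}\qquad(n\ne0). \tag{6}$$

We measure the change of the density profile by

$$\Delta(t)=\sum_n\big||\psi_n(t)|^2-|\psi_n(0)|^2\big|.$$

*Earlier approaches.*– For $\epsilon_n=0$ and $\varphi_n=pn$, Ref. [5] places the onset of self-trapping at

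$$\lambda_c=\sqrt{\pi\alpha}\,e^{-1/2\alpha}\cos p+\sqrt{\pi\alpha\,e^{-1/\alpha}\cos^2p+2\varepsilon\sqrt{\pi\alpha}}. \tag{7}$$

The formula rests on an ansatz for the Peierls–Nabarro barrier [9,10], with $\varepsilon\approx1.37$ obtained numerically. It was compared with finite-time simulations at $\alpha=1$ and $\alpha=4$.

Existing theorems concern other situations. General propagation bounds give a light cone whose speed is set by the hopping [11]. Exponentially long stability is known near breathers [12] and for finitely many excited rotators in an infinite chain [13]. The results on asymptotic localization in Ref. [14] concern thermal states. To our knowledge, no earlier result bounds the drift of a Gaussian of arbitrary width, for all times, by a speed that vanishes as $\lambda\to\infty$.

*Rigorous regions of the phase diagram.*– The total energy current of a packet can be of order $\lambda^2P$ at a given instant. Our main result shows that it cannot stay that large on average.

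**Theorem 1 (speed limit).** For $\lambda\ge1$, every solution of Eq. (1) satisfies

$$\sum_n\Big|\int_0^tQ_n\,ds\Big|\le C\big(\lambda^2+\lambda^{3/2}t\big)\qquad\text{for all }t. \tag{8}$$

**Corollary.** Every Gaussian packet with $\lambda\ge C\ell$ satisfies, for all $t$,

$$\sum_n|n|\,|\psi_n(t)|^4\le C\Big(1+\frac t{\sqrt\lambda}\Big). \tag{9}$$

Consequently the region $|n|\le C\ell(1+t/\sqrt\lambda)$ always contains at least half of the initial interaction energy. It also contains a site with $|\psi_n|^2\ge P/2$, and a total norm of at least $\sqrt{P/2}$.

Linear waves travel at speeds up to $1$. For $\lambda\gg\ell^2$ the dense part is thus confined to a much narrower cone. Any moving breather that carries a fixed fraction of the interaction energy has asymptotic speed $O(\ell/\sqrt\lambda)$.

For finite times we can control the entire profile.

**Theorem 2 (freezing, uniformly in the width).** Let $|\psi_n(0)|$ be unimodal, and put $g=\lambda\max_n|\psi_n(0)|^2$. For $0<\eta\le1$,

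$$\Delta(t)\le2\sum_n\min\Big\{|\psi_n(0)|^2,\frac{2\eta g}\lambda\Big\}+\frac{C(1+t)}{\eta^2g}. \tag{10}$$

In particular, every Gaussian packet satisfies

$$\Delta(t)\le C\tau^{1/3}\sqrt{\ln(e/\tau)}\qquad\text{whenever }\tau=\ell(1+t)/\lambda\le1. \tag{11}$$

For $\lambda\gg\ell^2$ the profile therefore survives much longer than the ballistic time $\ell$. At fixed width, its lifetime exceeds every power of $\lambda$.

**Theorem 3 (lifetime at fixed width).** Fix $\alpha$ and put $\Lambda=\exp\big(\frac1{25}\sqrt{(\ln\lambda)/\alpha}\big)$. For all sufficiently large $\lambda$, every Gaussian packet satisfies $\Delta(t)\le1/\Lambda$ for $t\le e^\Lambda$.

In two cases the trapping is permanent.

**Theorem 4 (permanent trapping).** Let $\epsilon_n=0$.

(a) If $H>1+\lambda^2/(4\lambda+8)$, the most populated site is unique and never changes. Its population always exceeds $\lambda/(2\lambda+4)$.

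(b) Let $x_0=0$, $\varphi_n=\pi n$ and $2.5\le\lambda\sqrt\alpha\le6.5$. For all sufficiently large $\alpha$, the Gaussian packet satisfies $\sum_{|n|\le C\sqrt\alpha}|\psi_n(t)|^2\ge c$ for all $t$.

For $\varphi_n=pn$ we have $H=\frac12\lambda P-S\cos p$, where $S=\sum|\psi_n(0)\psi_{n+1}(0)|$. If $P>\frac12$, the condition in (a) becomes

$$\lambda>\lambda_*=\frac{2\big(q+\sqrt{q^2+2P-1}\big)}{2P-1}-2,\qquad q=P+S\cos p. \tag{12}$$

For $\alpha=1$ and $x_0=0$ one has $P\approx0.6414$ and $S\approx0.5893$. At $p=\pi,\ \pi/2,\ 0$ this gives $\lambda_*\approx2.15,\ 8.43,\ 16.2$, while Eq. (7) gives $1.38,\ 2.20,\ 3.53$. The proved threshold is higher, but it has no fitted constant and guarantees pinning forever.

Part (b) shows that Eq. (7) cannot be the boundary for all widths. At $p=\pi$ it tends to $\varepsilon\approx1.37$ as $\alpha\to\infty$. Yet a fixed fraction of the norm is trapped forever at $\lambda=2.5/\sqrt\alpha$, which tends to zero.

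*Theory.*– By Eq. (2), a bond can sustain a large current only if its two populations are nearly equal. We use this in two ways. The number of sites above a given population level is almost conserved, and highly populated sites cannot exchange places with weakly populated ones.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a level $\xi>0$ and a resolution $w>0$, define

$$G(x)=\chi\Big(\frac{x-\xi}w\Big),\qquad F(x)=\chi\Big(\frac{x-\xi-w}w\Big).$$

These two steps are nested:

$$FG'=0,\qquad F'(1-G)=0. \tag{13}$$

On a bounded time interval only finitely many sites exceed the level $\xi$, because $\rho(t)$ is continuous as a summable sequence. The sums involving $F$ and $G$ below are therefore finite.

For $f\in\{F,G\}$ put $D_n^f=[f'(\rho_{n+1})-f'(\rho_n)]J_n$. The first lemma is a normal-form correction in which no small denominator appears.

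**Lemma 1.** One can write $D_n^f=\dot\Gamma_n^f+R_n^f$ with $|\Gamma_n^f|\le C|K_n|/w^2$ and

$$\sum_n|R_n^f|\le\frac{C\lambda}{\xi^2}\qquad\text{if }w=\xi, \tag{14}$$

$$\int_0^\infty\sum_n|R_n^f|\,d\xi\le\frac{C\lambda}w+\frac C{w^2}\sum_n\rho_n^2\qquad\text{at fixed }w. \tag{15}$$

*Proof.* Let $x_s=(1-s)\rho_n+s\rho_{n+1}$ and $\theta_n=\int_0^1f''(x_s)\,ds$. By Eq. (2), $D_n^f=\theta_n(\dot K_n+Z_n)$. Take

$$\Gamma_n^f=\theta_nK_n,\qquad R_n^f=\theta_nZ_n-\dot\theta_nK_n.$$

We have $|\theta_n|\le C/w^2$ and

$$|\dot\theta_n|\le(|\dot\rho_n|+|\dot\rho_{n+1}|)\int_0^1|f'''(x_s)|\,ds.$$

If $w=\xi$, then $f'''$ is bounded by $C/\xi^3$ and vanishes above $3\xi$. Let $M=\max(\rho_n,\rho_{n+1})$. The set of $s$ with $x_s\le3\xi$ has measure at most $3\xi/M$, and $|K_n|\le M$. Hence $|K_n|\int|f'''(x_s)|\,ds\le C/\xi^2$, and Eq. (3) gives Eq. (14).

At fixed $w$ and $x$, we have $\int|f''(x)|\,d\xi\le C/w$ and $\int|f'''(x)|\,d\xi\le C/w^2$. Together with $\sum|K_n|(|\dot\rho_n|+|\dot\rho_{n+1}|)\le C\sum\rho_n^2$, this gives Eq. (15). ∎

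We next introduce a coordinate in which the populated sites take up no length:

$$y_n=n+\sum_{k>n}G(\rho_k).$$

It is analogous to the contraction map for hard rods [15]. Summation by parts gives

$$y_{n+1}-y_n=1-G(\rho_{n+1}),\qquad\dot y_n=G'(\rho_n)J_n+\sum_{k\ge n}D_k^G. \tag{16}$$

Similarly, for any weights $A_n(t)$, the functional $V=\sum A_nF(\rho_n)$ satisfies

$$\dot V=\sum_n\dot A_nF(\rho_n)+\sum_n(A_{n+1}-A_n)F'(\rho_{n+1})J_n+\sum_nA_nD_n^F. \tag{17}$$

Suppose $A_n$ is a function of $y_n$. Then Eq. (13) removes the middle sum in Eq. (17), and also the contribution of $G'(\rho_n)J_n$ to the first sum. Only terms controlled by Lemma 1 remain.

*Proof of Theorem 1.* Take $w=\xi\ge\sqrt\lambda$ and put $m=\lambda/\xi$. The number $\nu_\xi(t)$ of sites with $\rho_n>\xi$ is at most $m$, so $0\le y_n-n\le m$.

Let $b_n$ be a finitely supported sequence with $|b_n|\le1$. Let $a$ be piecewise linear with $a(n+1)-a(n)=b_n$. Mollifying $a$ at scale $m$ gives a function $\tilde a$ with

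$$|\tilde a-a|\le m,\qquad|\tilde a'|\le1,\qquad|\tilde a''|\le C/m.$$

Choose $A_n=\tilde a(y_n)-a(n)$. Equations (13), (16) and (17) give the exact identity

$$\dot V=-\sum_nb_nF'(\rho_{n+1})J_n+\sum_nA_nD_n^F+\sum_nB_nD_n^G, \tag{18}$$

where $B_n=\sum_{k\le n}F(\rho_k)\tilde a'(y_k)$.

We have $|A_n|\le2m$, $|B_n|\le m$ and $|V|\le2m\nu_\xi$. By Eq. (3), both $|\dot y_n|$ and $\sum_k|F'(\rho_k)\dot\rho_k|$ are at most $Cm$. Therefore

$$|\dot A_n|\le Cm,\qquad|\dot B_n|\le Cm+m\cdot\frac Cm\cdot Cm\le Cm.$$

Insert Lemma 1 into Eq. (18) and integrate the terms $\dot\Gamma_n$ by parts in time. Using $\sum|\Gamma_n^f|\le C\lambda/\xi^2$ and Eq. (14), we obtain

$$\Big|\int_0^t\sum_nb_nF'(\rho_{n+1})J_n\,ds\Big|\le\frac{2\lambda}\xi\big[\nu_\xi(0)+\nu_\xi(t)\big]+\frac{C\lambda^2(1+t)}{\xi^3}. \tag{19}$$

Multiply by $\xi$ and integrate over $\xi\ge\sqrt\lambda$. Since $\int_0^\infty\nu_\xi\,d\xi=\lambda$, the right side contributes at most $4\lambda^2+C\lambda^{3/2}(1+t)$. On the left we use

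$$\int_{\sqrt\lambda}^\infty\xi F'(x)\,d\xi=x\int_0^{x/\sqrt\lambda}\frac{\chi'(z-2)}{z^2}\,dz.$$

With $\gamma=\int_2^3\chi'(z-2)z^{-2}dz>0$, this equals $\gamma x$ for $x\ge3\sqrt\lambda$. For every $x\ge0$ it differs from $\gamma x$ by at most $3\gamma\sqrt\lambda$. By Eq. (3),

$$\Big|\int_0^t\sum_nb_n\rho_{n+1}J_n\,ds\Big|\le C(\lambda^2+\lambda^{3/2}t).$$

Finally, $\sum|Q_n-\rho_{n+1}J_n|\le C\lambda$. Choosing $b_n$ to be the sign of $\int_0^tQ_n\,ds$ on larger and larger finite sets proves Eq. (8). ∎

*Proof of the Corollary.* Equations (2), (3) and (6) give $\sum|n|\rho_n(t)\le C\lambda(\ell+t)$. Hence

$$\sum_n|n|\,\big|e_n-\tfrac12\rho_n^2\big|\le C\lambda(\ell+t).$$

By Eq. (4), the change of $\sum|n|e_n$ is at most the left side of Eq. (8). Initially $\sum|n|\rho_n^2\le C\lambda^2$. Dividing by $\lambda^2$ gives Eq. (9).

Energy conservation gives $\sum|\psi_n(t)|^4\ge P-C/\lambda\ge3P/4$. By Eq. (9), the sites with $|n|>C\ell(1+t/\sqrt\lambda)$ contribute at most $P/4$. The remaining sites contribute at least $P/2$. Their contribution is bounded above both by their largest population and by the square of their total norm. ∎

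*Proof of Theorem 2.* Since $\Delta\le2$, we may assume $g\ge1$. Energy conservation then gives $\sum\rho_n^2\le Cg\lambda$ at all times.

Fix $t$ and $w=\eta g$. For $0<\xi<g$, the set $I_\xi=\{n:\rho_n(0)>\xi\}$ is an interval. Call its right end $n_+$. Let $\delta=C\lambda/w^2$ be a common bound for $\sum|\Gamma_n^F|$ and $\sum|\Gamma_n^G|$. We collect the errors in

$$E_\xi=\delta+\int_0^t\sum_n\Big[|R_n^F|+|R_n^G|+\frac{|K_nJ_n|}{w^2}\sum_{k=n}^{n+1}(F'+G')(\rho_k)\Big]ds.$$

By Eq. (15), and because $\int(F'+G')(x)\,d\xi\le2$,

$$\int_0^gE_\xi\,d\xi\le\frac{C(1+t)g\lambda}{w^2}. \tag{20}$$

We now correct $y_n$ so that its error term has a sign. Put

$$z_n(s)=y_n(s)-\sum_{k\ge n}\Gamma_k^G(s)-\int_0^s\sum_k|R_k^G|\,ds'-n_+-\delta.$$

Then

$$z_{n+1}-z_n=1-G(\rho_{n+1})+\Gamma_n^G,\qquad-2\sum_k|R_k^G|\le\dot z_n-G'(\rho_n)J_n\le0.$$

Use Eq. (17) with $A_n=\chi(z_n/Y)$ and $Y=\frac12+\delta$. Initially $y_n\le n_+$ on $I_\xi$, so $z_n\le0$ there and $V(0)=0$. The three sums in Eq. (17) are bounded as follows.

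- The first is nonpositive, because $FG'=0$.
- The second is at most $C\sum|\Gamma_n^GJ_n|F'(\rho_{n+1})$, because $F'(1-G)=0$. Its time integral is at most $CE_\xi$.
- The time integral of the third is at most $2\delta+\int\sum(|R_n^F|+|\dot A_n\Gamma_n^F|)\,ds$. This is also at most $CE_\xi$, since $\sum|\Gamma_n^F|\le Y$ implies

$$\sum_n|\dot A_n\Gamma_n^F|\le C\sum_nG'(\rho_n)|J_n\Gamma_n^F|+C\sum_k|R_k^G|.$$

Thus $V(t)\le CE_\xi$.

At time $t$ we have $z_n\ge n-n_+-2E_\xi$. Hence $A_n=1$ whenever $n-n_+\ge\frac12+3E_\xi$, and at most $6E_\xi$ integers $n>n_+$ fail this condition. It follows that $\sum_{n>n_+}F(\rho_n(t))\le CE_\xi$. By reflection, the same bound holds to the left of $I_\xi$.

Equation (17) with $A_n=1$ gives $\sum_nF(\rho_n(t))\ge|I_{\xi+2w}|-2E_\xi$. Therefore

$$\#\{n\in I_\xi:\rho_n(t)\le\xi\}\le|I_\xi|-|I_{\xi+2w}|+CE_\xi.$$

Integration over $0<\xi<g$ yields

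$$\sum_n\big(\rho_n(0)-\rho_n(t)\big)_+\le\sum_n\min\{\rho_n(0),2w\}+C\int_0^gE_\xi\,d\xi.$$

By norm conservation the left side equals $\lambda\Delta(t)/2$, so Eq. (20) proves Eq. (10). For a Gaussian, $g\ge c\lambda/\ell$, and Eq. (6) bounds the first term of Eq. (10) by $C\eta\sqrt{\ln(e/\eta)}$. Taking $\eta=\tau^{1/3}$ proves Eq. (11). ∎

Theorems 3 and 4 are proved in the Supplemental Material.

In conclusion, the dense part of a Gaussian packet of any width drifts at speed $O(\ell/\sqrt\lambda)$ for all times, in clean and in disordered chains. The full profile is frozen on the time scales of Theorems 2 and 3, and narrow packets are pinned forever above the threshold (12).

These are sufficient conditions, and we have not located the exact phase boundary. The constants in Theorems 1–3 have not been evaluated, so those theorems make no numerical prediction at the moderate nonlinearities simulated in Ref. [5]. We do not know whether the exponent $3/2$ in Eq. (8) is optimal. Lowering it to $1$ would extend slow drift from $\lambda\gg\ell^2$ to $\lambda\gg\ell$.

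## References

[1] Th. Anker *et al.*, Phys. Rev. Lett. **94**, 020403 (2005).

[2] S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).

[3] B. Wang, P. Fu, J. Liu and B. Wu, arXiv:cond-mat/0601249.

[4] A. Trombettoni and A. Smerzi, Phys. Rev. Lett. **86**, 2353 (2001).

[5] H. Hennig, T. Neff and R. Fleischmann, arXiv:1309.7939.

[6] G. Kopidakis, S. Komineas, S. Flach and S. Aubry, Phys. Rev. Lett. **100**, 084103 (2008).

[7] P. G. Kevrekidis, J. A. Espinola-Rocha, Y. Drossinos and A. Stefanov, arXiv:0711.1895.

[8] Ch. Skokos, D. O. Krimer, S. Komineas and S. Flach, Phys. Rev. E **79**, 056211 (2009).

[9] Yu. S. Kivshar and D. K. Campbell, Phys. Rev. E **48**, 3077 (1993).

[10] B. Rumpf, Phys. Rev. E **70**, 016609 (2004).

[11] J. Zhang, arXiv:2409.13762.

[12] D. Bambusi, Nonlinearity **9**, 433 (1996).

[13] D. Bambusi and A. Giorgilli, J. Stat. Phys. **71**, 569 (1993).

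[14] W. De Roeck and F. Huveneers, arXiv:1305.5127.

[15] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983).

[16] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[17] J. Pöschel, Nonlinearity **12**, 1587 (1999).

## Supplemental Material

### Lifetime at fixed width

We prove Theorem 3 by Lochak's method of periodic averaging [16], as developed for infinite systems in Refs. [12,13,17]. A Gaussian excites every site, so we let the number of retained frequencies grow with $\lambda$ and keep all estimates independent of that number. Constants in this subsection may depend on $\alpha$.

*Approximation.* Put $d=\lceil\sqrt{\alpha\ln\lambda}\rceil$ and $L=\lfloor\lambda^{1/(20d+20)}\rfloor$. Dirichlet's theorem gives an integer $1\le q\le L^{2d+1}$ and integers $k_n$ such that

$$\big|q|\psi_n(0)|^2-k_n\big|\le1/L\qquad(|n|\le d).$$

Set $k_n=0$ for $|n|>d$, and define

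$$\Omega=\lambda/q,\qquad M=L/\sqrt{2d+2},\qquad r=\Omega/M.$$

By Eq. (6), $\sum_{|n|>d}\rho_n(0)\le C/\lambda$. Write $\|\cdot\|$ for the Euclidean norm of a sequence. For large $\lambda$,

$$\|\rho(0)-\Omega k\|\le r,\qquad\lambda^{9/10}\le r\le\Omega\le\lambda,\qquad\ln M\sim\tfrac1{20}\sqrt{(\ln\lambda)/\alpha}.$$

Up to a constant, the Hamiltonian $\sum e_n$ equals $\Omega I+h+f_0$, where

$$I=\sum k_n\rho_n,\qquad h=\tfrac12\sum(\rho_n-\Omega k_n)^2,\qquad f_0=\sum(\epsilon_n\rho_n-K_n).$$

*Analytic estimates.* Replace $\bar u$ by an independent complex sequence $v$, so that $\rho_n=u_nv_n$. For $\frac12\le s\le2$, let $|\cdot|_s$ be the supremum norm on

$$\mathcal D_s=\big\{\|u\|,\|v\|<2s\sqrt\lambda,\ \ \|\rho-\Omega k\|<4sr\big\}.$$

Then $|f_0|_2\le C_0\lambda$. The flow $\phi_I^\sigma$ of $I$ is $2\pi$-periodic and preserves each $\mathcal D_s$.

A ball of radius $c\delta r/\sqrt\lambda$ around a point of $\mathcal D_{s-\delta}$ lies in $\mathcal D_s$. The flow of $h$ preserves $\rho$ and has frequencies of modulus at most $8r$. It therefore maps $\mathcal D_{s-\delta}$ into $\mathcal D_s$ for complex times of modulus up to $c\delta/r$. Cauchy's estimate gives, for Hamiltonian vector fields and Poisson brackets,

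$$\|X_f\|_{s-\delta}\le\frac{C\sqrt\lambda}{\delta r}|f|_s,\qquad|\{f,\tilde f\}|_{s-\delta}\le\frac{C\lambda}{\delta^2r^2}|f|_s|\tilde f|_s,\qquad|\{h,f\}|_{s-\delta}\le\frac{Cr}\delta|f|_s. \tag{21}$$

*Iteration.* Take $\delta=C_1/M$ with $C_1$ large. Suppose that on $\mathcal D_s$, with $s=2-2j\delta$, the Hamiltonian has the form $\Omega I+h+N_j+f_j$, where

$$\{I,N_j\}=0,\qquad|N_j|_s\le(2-2^{1-j})C_0\lambda,\qquad|f_j|_s\le2^{-j}C_0\lambda.$$

This holds for $j=0$ with $N_0=0$. Let $\bar f_j$ be the average of $f_j$ along $\phi_I$, and set

$$\Xi=\frac1{2\pi\Omega}\int_0^{2\pi}\sigma\,(f_j-\bar f_j)\circ\phi_I^\sigma\,d\sigma.$$

Then $\{\Omega I,\Xi\}=\bar f_j-f_j$ and $|\Xi|_s\le2\pi|f_j|_s/\Omega$.

By Eq. (21), the flow of $\Xi$ moves points by at most $C2^{-j}\lambda^{3/2}/r^2$ in unit time. This is $o(\delta r/\sqrt\lambda)$, because $\lambda^2\Omega/r^4\le\lambda^{-3/5}$. The flow thus maps $\mathcal D_{s-2\delta}$ into $\mathcal D_{s-\delta}$.

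Composing with its time-one map gives $N_{j+1}=N_j+\bar f_j$ and

$$f_{j+1}=\int_0^1\{h+N_j+\sigma f_j+(1-\sigma)\bar f_j,\ \Xi\}\circ\phi_\Xi^\sigma\,d\sigma.$$

By Eq. (21),

$$|f_{j+1}|_{s-2\delta}\le C\Big(\frac1{C_1}+\frac{\lambda^2\Omega}{r^4}\Big)|f_j|_s\le\tfrac12|f_j|_s,$$

which closes the induction. We stop at $j=\lfloor1/(2\delta)\rfloor\ge cM$, when the domain still contains $\mathcal D_1$.

*Confinement.* The composed transformation preserves the real subspace $v=\bar u$. It moves points by $o(r/\sqrt\lambda)$ and changes $\rho$ by $o(r)$. Reversing the flows gives the initial state in the new variables, and there $h\le r^2$.

As long as $h\le2r^2$, norm conservation keeps the transformed orbit in $\mathcal D_{3/4}$. Since $|\Omega k_n|\le2\lambda$, Eq. (21) gives $|\Omega\dot I|\le C\lambda^32^{-j}$. Energy conservation then yields

$$h(t)\le r^2+C\lambda+C\lambda^32^{-j}t<2r^2\qquad\text{for }t\le2^{j/2},$$

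because $2^{j/2}$ exceeds every power of $\lambda$. By continuity, this bound holds on that whole time interval.

In the original variables we get $\|\rho(t)-\rho(0)\|\le4r\le4\lambda/M$. Hence

$$\Delta(t)=\frac2\lambda\sum_n\big(\rho_n(0)-\rho_n(t)\big)_+\le\frac{8\sqrt{2d+1}}M+\frac C{\lambda^2}.$$

For large $\lambda$ the right side is at most $1/\Lambda$, and $2^{j/2}\ge e^\Lambda$. ∎

### Permanent trapping

The proof of Theorem 4 makes the barrier picture of Refs. [9,10] quantitative without computing any stationary state.

Let $H=\cosh\kappa$ with $\kappa>0$. Put $r_n=|\psi_n|$, $x=\max_nr_n^2$ and $(Tr)_n=\frac12(r_{n-1}+r_{n+1})$. Since $\sum r_n^4\le x$,

$$H\le\tfrac12\lambda x+\langle r,Tr\rangle,\qquad\text{so that}\qquad x\ge2(H-1)/\lambda. \tag{22}$$

**Lemma 2.** If the maximum $x$ is attained at two sites a distance $d\ge1$ apart, then

$$4\sinh\kappa\le\lambda(1+e^{-\kappa d}). \tag{23}$$

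*Proof.* The operator $\cosh\kappa-T$ is positive, and its inverse has kernel $e^{-\kappa|n-k|}/\sinh\kappa$. Let $v$ be the indicator of the two sites. By the Cauchy–Schwarz inequality and Eq. (22),

$$4x=\langle v,r\rangle^2\le\langle r,(\cosh\kappa-T)r\rangle\,\langle v,(\cosh\kappa-T)^{-1}v\rangle\le\frac{\lambda x}2\cdot\frac{2(1+e^{-\kappa d})}{\sinh\kappa}.\qquad∎$$

*Proof of Theorem 4(a).* Since $d\ge1$ and $2\sinh\kappa=(e^\kappa-1)(1+e^{-\kappa})$, Eq. (23) implies $e^\kappa\le1+\lambda/2$. This is equivalent to $H\le1+\lambda^2/(4\lambda+8)$.

Above that energy the maximum is therefore attained at exactly one site at each time. By continuity that site cannot change. Equation (22) gives the bound on its population. ∎

*Proof of Theorem 4(b).* Poisson summation gives $P=(\pi\alpha)^{-1/2}$ and $S=e^{-1/2\alpha}$, up to errors exponentially small in $\alpha$. With $\mu=\lambda\sqrt\alpha$, we find $H>1$ for large $\alpha$ and

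$$\alpha\sinh^2\kappa=\frac\mu{\sqrt\pi}-1+O(1/\alpha).$$

The concave function $\mu/\sqrt\pi-1-\mu^2/16$ is positive at $\mu=2.5$ and at $\mu=6.5$, and hence between them. For large $\alpha$ we thus have $4\sinh\kappa\ge(1+c)\lambda$ and $\kappa\ge c/\sqrt\alpha$.

The solution is even in $n$, so a maximum at $n_0\ne0$ is also attained at $-n_0$. Equation (23) then forces $e^{-2\kappa|n_0|}\ge c$. Thus $|n_0|\le C\sqrt\alpha$ at all times.

By Eq. (22), $x\ge c/\sqrt\alpha$ and

$$\sum_n(r_{n+1}-r_n)^2=2-2\langle r,Tr\rangle\le\lambda x.$$

It follows that $r_n\ge\sqrt x-\sqrt{\lambda x|n-n_0|}\ge\frac12\sqrt x$ for $|n-n_0|\le1/(4\lambda)$. These sites lie within $C\sqrt\alpha$ of the origin and carry a norm of at least $x/(16\lambda)\ge c$. ∎
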